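\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathrm{M}_{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\bary}{bar}

\begin{document}

\title{Ulam floating bodies and affine surface area: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Slomka and Werner showed that the volume lost in passing from a convex body to its weighted Ulam floating body is asymptotically given by a weighted affine surface area. We give a short proof, for all convex bodies and all positive continuous weights, by computing the barycenters of two explicit densities. The usual estimate for the rolling function is replaced by Jensen's inequality and Fubini's theorem, and no result on floating bodies is used.
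\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ulam's floating body}

Fix a convex body $K\subseteq\R^n$, $n\ge2$, and a continuous weight $\phi:K\to(0,\infty)$. By a \emph{density} we mean a measurable function $w$ on $\R^n$ which vanishes outside $K$ and satisfies $0\le w\le\phi$ on $K$. Its mass is $\int w$, and its barycenter is $\bary(w)=\int y\,w(y)\dd y\big/\int w$. For $0<\delta<\int_K\phi$, the \emph{weighted Ulam floating body} is
\[
\M(K,\phi)=\{\bary(w)\,:\,w\text{ is a density of mass }\delta\}.
\]
These bodies were introduced by Huang, Slomka and Werner \cite{HSW}, whose definition is obtained by writing $w=f\phi$ with $0\le f\le1$. They are special cases of the metronoids of Huang and Slomka \cite{HS}, and of the zonoid trimmed regions of Koshevoy and Mosler \cite{KM}. The name comes from Ulam's question on bodies that float in equilibrium in every position, which was answered in the negative by Ryabogin \cite{Ry}.

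\subsection{Main result}

Write $|\cdot|$ for volume, $B_2^n$ for the Euclidean unit ball, $\mu_K$ for the surface measure on $\partial K$, and $\kappa_K$ for the generalized Gaussian curvature. Sch\"utt and Werner \cite{SW} recovered the affine surface area $\int_{\partial K}\kappa_K^{1/(n+1)}\dd\mu_K$ of an arbitrary convex body from the volumes of its convex floating bodies. We give a new proof of the counterpart for Ulam floating bodies, \cite[Theorem 1.3]{HSW}.

\begin{thm}[Huang, Slomka and Werner]\label{thm:main}
For every convex body $K\subseteq\R^n$ and every continuous $\phi:K\to(0,\infty)$,
\[
\lim_{\delta\searrow0}\frac{|K|-|\M(K,\phi)|}{\delta^{\frac2{n+1}}}
=c_n\int_{\partial K}\kappa_K(x)^{\frac1{n+1}}\phi(x)^{-\frac2{n+1}}\dd\mu_K(x),
\]
where
\[
c_n=\frac12\,\frac{n+1}{n+3}\left(\frac{n+1}{|B_2^{n-1}|}\right)^{\frac2{n+1}}.
\]
\end{thm}

In the arXiv version of \cite{HSW}, the constant in the statement is misprinted as $2\frac{n+1}{n+3}\big(|B_2^{n-1}|/(n+1)\big)^{2/(n+1)}$. The value above is the one computed in \cite[Proposition 3.1]{HSW} and quoted in \cite{LWYZ}. Particular choices of $\phi$ give the $L_p$-affine surface areas, see \cite[Corollary 1.4]{HSW}.

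\subsection{Relation to earlier work}

Following \cite{SW} and \cite{HSW}, we integrate along rays from an interior point. One must then find the limit on almost every ray, and exchange the limit with the integral. Both steps are done differently here.

\subsubsection{\textbf{Exchanging limit and integral}}
In \cite{HSW}, the Ulam floating body is compared with the weighted floating body, and two results of \cite{SW} are invoked. The first bounds the depth of the floating body by a negative power of the rolling function, that is, of the radius of the largest ball in $K$ through a given boundary point. The second shows that this power is integrable; see \cite[Section 4]{SWsurvey} for an account.

We do not look for a dominating function. Instead, Lemma \ref{lem:average} gives uniform integrability by comparing the Minkowski functional of $K$ with its averages over spherical caps of a single radius. Averaging is a classical way of smoothing convex bodies (cf.\ \cite[Section 3.4]{Sch}), but we have not seen it used for this purpose.

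\subsubsection{\textbf{The limit on a ray}}
The proof in \cite{HSW} computes the case of a ball, proves a localization lemma, and compares $K$ with balls using a further distance estimate from \cite{SW}. Points of zero curvature need a separate argument. The localization lemma and the distance estimate are also used for the functional version in \cite{LWYZ}.

In Lemma \ref{lem:ray} we use a cap of a paraboloid whose axis is the ray itself. Its barycenter is explicit and lies exactly on the ray, so none of these steps is needed. Approximation by paraboloids is standard in this subject (see, e.g., \cite{BW}). Inequality \eqref{eq:bathtub} is the usual bathtub argument, which also underlies \cite[Proposition 2.1]{HS}.

\subsection{Some additional notation}

Since $\M(K,\phi)$ moves with $K$ and $\phi$ under translations, we assume that $rB_2^n\subseteq K\subseteq RB_2^n$ for some $r,R>0$. We abbreviate $\M=\M(K,\phi)$ and $a_+=\max\{a,0\}$. Let $g(y)=\min\{\lambda\ge0:y\in\lambda K\}$ be the Minkowski functional of $K$. It is convex and positively homogeneous, $1/R\le g\le1/r$ on $\Sph$, and $\rho=1/g$ is the radial function of $K$. The outer unit normal at $x\in\partial K$ is $N_K(x)$. Under the map $\theta\mapsto x=\rho(\theta)\theta$, spherical Lebesgue measure transforms by the standard rule
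\begin{equation}\label{eq:cone}
\rho(\theta)^n\dd\theta=\ip{x}{N_K(x)}\dd\mu_K(x).
\end{equation}

The only theorem of convex geometry that we quote is the one needed to define $\kappa_K$, due to Alexandrov \cite{Al}; see \cite[Section 2.6]{Sch}. It says that $\mu_K$-almost every $x\in\partial K$ is a \emph{normal point}, in the following sense. The normal $N=N_K(x)$ is unique, and near $x$ the body $K$ consists of the points $x+z-sN$ with $z\in N^\perp$ and $s\ge f(z)$, where
\begin{equation}\label{eq:alex}
f(z)=\tfrac12\ip{Qz}{z}+o(\|z\|^2)\qquad(z\to0)
\end{equation}
for a positive semidefinite operator $Q$ on $N^\perp$. At such a point $\kappa_K(x)=\det Q$.

\medskip

Section \ref{sec:prop} contains the averaging estimate. In Section \ref{sec:asa} we find the limit on a ray and deduce Theorem \ref{thm:main}.

\section{Properties of Ulam's floating bodies}\label{sec:prop}

\subsection{Basic properties}

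The densities of mass $\delta$ form a convex set on which $\bary$ is affine, so $\M$ is a convex subset of $K$. Scaling a density down does not move its barycenter. Hence
\begin{equation}\label{eq:member}
\bary(w)\in\M\quad\text{for every density $w$ of mass at least }\delta.
\end{equation}
Taking for $w$ the constant $\min\phi$ on a ball of radius $r/2$, we see that $\frac r2B_2^n\subseteq\M$ for small $\delta$. Only such $\delta$ are considered below. We write the radial function of $\M$ as
\[
\sup\{\lambda:\lambda\theta\in\M\}=(1-\tau_\delta(\theta))\,\rho(\theta),\qquad\theta\in\Sph.
\]
This defines a continuous function $\tau_\delta:\Sph\to[0,1]$, and in polar coordinates
\begin{equation}\label{eq:polar}
|K|-|\M|=\int_{\Sph}\frac{1-(1-\tau_\delta)^n}{n}\,\rho^n\dd\theta.
\end{equation}

\subsection{Averaging over spherical caps}

Our first density lives on a thin shell under a piece of $\partial K$. It is chosen so that its barycenter lies on a prescribed ray, whatever the shape of $K$.

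\begin{lem}\label{lem:average}
There is a constant $C=C(K,\phi)$ such that, for each $L>0$ and all sufficiently small $\delta$,
\[
\int_{\Sph}\Big(\delta^{-\frac2{n+1}}\tau_\delta-L\Big)_+\dd\theta\le C\,L^{-\frac2{n-1}}.
\]
\end{lem}

\begin{proof}
Let $h,\eta\in(0,1)$. Let $S(\theta)\subseteq\Sph$ be the cap with center $\theta$ and angular radius $\eta$, and let $\sigma\ge|B_2^{n-1}|\sin^{n-1}\eta$ be its measure. By symmetry, the mean of the vectors $u\in S(\theta)$ is $\gamma\theta$, where $\gamma\in[\cos\eta,1]$ does not depend on $\theta$. Let $\bar g(\theta)$ be the mean of $g$ over $S(\theta)$. Jensen's inequality and Fubini's theorem give, respectively,
\begin{equation}\label{eq:JF}
\bar g\ge\gamma g\qquad\text{and}\qquad\int_{\Sph}\bar g\dd\theta=\int_{\Sph}g\dd\theta.
\end{equation}

Fix $\theta$. Write the points of $K$ as $y=\lambda u/g(u)$ with $u\in\Sph$ and $0\le\lambda\le1$, so that $\mathrm{d}y=\lambda^{n-1}g(u)^{-n}\dd\lambda\dd u$. With $a=r^{n+1}\min\phi$, put
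\[
w(y)=a\,g(u)^{n+1}\quad\text{if }u\in S(\theta)\text{ and }1-h\le\lambda\le1,
\]
and $w=0$ elsewhere. Then $w$ is a density, and
\[
\int w=a\sigma\,\bar g(\theta)\int_{1-h}^1\lambda^{n-1}\dd\lambda,
\qquad
\int y\,w(y)\dd y=a\sigma\,\gamma\theta\int_{1-h}^1\lambda^{n}\dd\lambda.
\]
Thus $\bary(w)$ is a positive multiple of $\theta$, of length at least $(1-h)\gamma/\bar g(\theta)$. The mass of $w$ is at least $a\sigma h/(nR)\ge c\,h\eta^{n-1}$, where $c=c(K,\phi)>0$.

If $\delta=c\,h\eta^{n-1}$, then \eqref{eq:member} shows that $1-\tau_\delta\ge(1-h)\gamma g/\bar g$ on $\Sph$. Since $\gamma g\le\bar g$ and $\bar g\ge1/R$, it follows that
\[
(\tau_\delta-h)_+\le1-\frac{\gamma g}{\bar g}\le R\,(\bar g-\gamma g).
\]
Integrating, and using \eqref{eq:JF} and $1-\gamma\le\eta^2$, we get
\[
\int_{\Sph}(\tau_\delta-h)_+\dd\theta\le R\,\eta^2\int_{\Sph}g\dd\theta.
\]
Now choose $h=L\delta^{\frac2{n+1}}$ and $\eta=(cL)^{-\frac1{n-1}}\delta^{\frac1{n+1}}$. These satisfy $\delta=c\,h\eta^{n-1}$, and both are less than $1$ for small $\delta$. Dividing by $\delta^{\frac2{n+1}}$ proves the lemma.
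\end{proof}

\section{Relation to affine surface area}\label{sec:asa}

\subsection{A preliminary result}

Our second density is constant on a cap of a paraboloid.

\begin{lem}\label{lem:ray}
If $x=\rho(\theta)\theta$ is a normal point of $\partial K$, then
\[
\lim_{\delta\searrow0}\frac{\ip{x}{N_K(x)}\,\tau_\delta(\theta)}{\delta^{\frac2{n+1}}}
=c_n\,\kappa_K(x)^{\frac1{n+1}}\phi(x)^{-\frac2{n+1}}.
\]
\end{lem}

\begin{proof}
Let $N=N_K(x)$, and write $x/\ip xN=N+b$ with $b\in N^\perp$. We give the point $x+z-s(N+b)$ the coordinates $(z,s)\in N^\perp\times\R$. This affine change of variables preserves volume, and the axis $\{z=0\}$ is the line through the origin and $x$. The numerator in the lemma is
\[
D_\delta:=\ip xN\,\tau_\delta(\theta)=\inf\{s:(0,s)\in\M\}.
\]
Near $x$, the body $K$ is given by $s\ge f(z-sb)$, and \eqref{eq:alex} shows that $f(z-sb)=\frac12\ip{Qz}z+o(1)(\|z\|^2+|s|)$ as $(z,s)\to0$. Move the term $o(1)|s|$ to the left and divide by $1+o(1)$. We find that, near $x$,
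\begin{equation}\label{eq:local}
(z,s)\in K\iff s\ge\tfrac12\ip{Qz}z+o(1)\|z\|^2.
\end{equation}

Given a positive definite operator $A$ on $N^\perp$ and a number $m>0$, consider the cap
\[
P=\{(z,s):\tfrac12\ip{Az}z\le s\le t\},
\]
where $t$ is chosen so that $m|P|=\delta$. Its section at height $s$ is an ellipsoid centered on the axis, of volume $|B_2^{n-1}|(2s)^{\frac{n-1}2}/\sqrt{\det A}$. Integrating in $s$, we see that
\[
\frac\delta m=\frac{|B_2^{n-1}|\,(2t)^{\frac{n+1}2}}{(n+1)\sqrt{\det A}},
\]
and that the barycenter of $P$ is $(0,d)$, where
\begin{equation}\label{eq:d}
d=\frac{n+1}{n+3}\,t=c_n(\det A)^{\frac1{n+1}}\,m^{-\frac2{n+1}}\,\delta^{\frac2{n+1}}.
\end{equation}

\emph{Upper bound.} Let $0<\eps<1$, $A=Q+\eps I$ and $m=(1-\eps)\phi(x)$. As $\delta\searrow0$, the cap $P$ shrinks to $x$. So for small $\delta$ we have $P\subseteq K$ by \eqref{eq:local}, and $m\le\phi$ on $P$. Then $m\one_P$ is a density of mass $\delta$, whence $(0,d)\in\M$ and $D_\delta\le d$. Letting $\delta\searrow0$ and then $\eps\searrow0$ in \eqref{eq:d} gives the required bound on the upper limit. If $\det Q=0$, this proves the lemma.

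\emph{Lower bound.} Suppose $\det Q>0$. Let $A=Q-\eps I$ and $m=(1+\eps)\phi(x)$, with $\eps>0$ so small that $A$ is positive definite. By \eqref{eq:local}, $x$ is an isolated point of the convex set $K\cap\{s=0\}$, hence its only point. By compactness, $K\cap\{s\le t\}$ shrinks to $x$ as $\delta\searrow0$. So for small $\delta$ this set lies in $P$ by \eqref{eq:local}, and $\phi\le m$ on it. Every density $w$ then satisfies
\begin{equation}\label{eq:bathtub}
(t-s)\,w\le(t-s)\,m\one_P\qquad\text{on }\R^n.
\end{equation}
Indeed, $w\le m\one_P$ where $s\le t$, while for $s>t$ the left side is nonpositive and the right side is zero. If $w$ has mass $\delta$ and barycenter $(z_0,s_0)$, integrating \eqref{eq:bathtub} gives $(t-s_0)\delta\le(t-d)\delta$. Thus $\M\subseteq\{s\ge d\}$, and $D_\delta\ge d$. Letting $\delta\searrow0$ and then $\eps\searrow0$ in \eqref{eq:d} gives the required bound on the lower limit.
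\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\mathrm{d}\nu=\rho^n\dd\theta$ and
\[
F_\delta=\frac{1-(1-\tau_\delta)^n}{n\,\delta^{\frac2{n+1}}},\qquad
F(\theta)=\frac{c_n\,\kappa_K(x)^{\frac1{n+1}}\phi(x)^{-\frac2{n+1}}}{\ip x{N_K(x)}},\quad\text{where }x=\rho(\theta)\theta.
\]
By \eqref{eq:polar} and \eqref{eq:cone}, the theorem asserts that $\int F_\delta\dd\nu\to\int F\dd\nu$.

Lemma \ref{lem:ray} shows that $\tau_\delta\to0$ and $F_\delta\to F$ almost everywhere. Fix $L>0$. Since $0\le F_\delta\le\delta^{-\frac2{n+1}}\tau_\delta$, Lemma \ref{lem:average} gives, for small $\delta$,
\[
0\le\int F_\delta\dd\nu-\int\min\{F_\delta,L\}\dd\nu\le CR^nL^{-\frac2{n-1}}.
\]
By bounded convergence, the upper and lower limits of $\int F_\delta\dd\nu$ are therefore both within $CR^nL^{-\frac2{n-1}}$ of $\int\min\{F,L\}\dd\nu$. In particular, they are finite. Letting $L\to\infty$, monotone convergence shows that both are equal to $\int F\dd\nu$. \qed

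\begin{rem}
The proof uses only that $\phi$ is measurable, bounded below by a positive constant, and continuous (as a function on $K$) at $\mu_K$-almost every point of $\partial K$. Theorem \ref{thm:main} therefore holds for all such weights.
\end{rem}

\end{document}
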